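# A Short Proof of the 50% Guarantee for Simple Cloud Pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cloud providers often charge a flat rate per time step, whatever the length of a job. Kash, Key, and Suksompong showed that on a server with stochastic arrivals, every table of length-dependent prices contains a price that, used alone, obtains at least 50% of the table's welfare. The same holds for revenue and for any convex combination of the two. Their proof minimizes a ratio of steady-state formulas through two case analyses. We prove the full theorem with one count and one weighted average. The count says that at every time step the server is available, working, or both. The average is the one that Kamble used for Poisson arrivals. The proof also carries over to a pool of servers with several arrivals per time step.

## 1 Introduction

A long job ties up a server and keeps later jobs out, so a cloud provider has a reason to let the hourly price depend on the number of hours requested. A flat hourly price is easier to post and to understand. How much does the provider give up by choosing it? Kash, Key, and Suksompong [6] proved that the loss is at most a factor of two. Their theorem allows any job lengths, any value distribution, and any table of prices, optimal or not. Moreover, the flat price can be taken from the table.

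The proof in [6, Appendices A and B] starts from exact formulas for the steady-state welfare and revenue. With $n$ job lengths, it writes the approximation ratio in terms of $2n$ quantities. One case analysis eliminates half of them, and a second bounds the remaining rational function on a cube. We know of no other proof of the full theorem.

In this paper, we give a proof that needs no exact formula, no minimization, and no cases. Let $G$ be the expected gain and $W$ the expected amount of work that a free server takes on in one time step. The argument has two parts.

1. Every time step begins with a free server, is spent working, or both. This places the objective between $G/(1+W)$ and $2G/(1+W)$.
2. For a table of prices, $G$ and $W$ are averages, with the same weights, of their values under the individual prices. Hence one of these prices does at least as well as the table on $G/(1+W)$.

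The complete proof is in Subsection 3.2. The later parts are not needed for it and show what else the method gives: the tight ratio for every distribution of job lengths, a random price that approximates welfare and revenue together, and the 50% guarantee for a pool of servers.

### 1.1 Related work

Apart from [6], the closest work is that of Kamble [5], who studied one worker facing Poisson arrivals in continuous time. In that model the earning rate is exactly of the form $G/(1+W)$, and Kamble's Theorem 1 deduces that a single hourly price is optimal. The second part of our proof is his averaging argument, with the same weights. In discrete time, both his formula and his conclusion fail. Our contribution is to observe that the formula remains valid within a factor of two, for a reason that takes no calculation, and that this accounts for the whole theorem of [6].

The first part uses an elementary case of Little's law [8], which we prove directly. Playing availability against utilization is familiar from the prophet inequality of Samuel-Cahn [9] and the posted prices of Feldman et al. [4]. Kash et al. themselves used that idea to obtain half of the offline optimal welfare [6, Section 3.4]. That result concerns only welfare and needs a specially chosen price, so it does not imply their main theorem.

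Other work has compared static with dynamic policies. Dütting et al. [2] found tight revenue gaps for selling identical goods, using a lottery over static prices for general distributions. For reusable resources with Poisson arrivals, Levi and Radovanović [7] gave an admission policy that earns half of the optimal revenue, while Besbes et al. [1] and Elmachtoub and Shi [3] proved constant guarantees for static prices. The static policies in [3, 7] may treat job classes differently, whereas here all lengths must share one price.

## 2 Preliminaries

We use the single-server model of [6]. Time is discrete, and the job lengths are positive integers $a_1\le\dots\le a_n$. Independently at each step, a job of length $a_i$ arrives with probability $r_i>0$, and no job arrives with probability $1-\sum_i r_i$. The job's value per time step, $v$, is drawn from an arbitrary distribution, independently of its length and of the past.

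A pricing scheme $\mathbf p=(p_1,\dots,p_n)$ sets a price $p_i\ge0$ per time step for length $a_i$. A job of that length is accepted if the server is free and $v\ge p_i$, and is lost otherwise. An accepted job runs for $a_i$ steps, starting with the step of its arrival. The server is initially free.

Fix $\lambda\in[0,1]$. The *gain* from this accepted job is $a_i(\lambda v+(1-\lambda)p_i)$. Thus $\lambda=1$ gives welfare, $\lambda=0$ gives revenue, and the other values give their convex combinations. The objective $c(\mathbf p)$ is the long-run expected gain per time step. We credit gains on acceptance. Crediting them on completion would delay each by at most $a_n$ steps and leave the objective unchanged.

For a price $p$, let
$$q(p)=\Pr[v\ge p],\qquad g(p)=\mathbb E\big[(\lambda v+(1-\lambda)p)\,\mathbf 1_{v\ge p}\big]\in[0,\infty].$$
In a step that begins with a free server, the expected gain and the expected number of steps of work accepted are
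$$G(\mathbf p)=\sum_i a_ir_i\,g(p_i),\qquad W(\mathbf p)=\sum_i a_ir_i\,q(p_i).$$
We write $c(p)$, $G(p)$, and $W(p)$ when every length has the same price $p$. With $S=\sum_i a_ir_i$, we have $G(p)=Sg(p)$ and $W(p)=Sq(p)$.

## 3 One Server

In this section, we illustrate the idea on an example (Subsection 3.1) and prove the theorem (Subsection 3.2). We then sharpen the bound for given parameters (Subsection 3.3) and treat welfare and revenue together (Subsection 3.4).

### 3.1 Warm-Up: Two Job Lengths

Suppose, as in the opening example of [6], that lengths 1 and 2 each arrive with probability $1/2$. Then $G(p_1,p_2)=\frac12g(p_1)+g(p_2)$ and $G(p)=\frac32g(p)$, and likewise for $W$. Therefore
$$G(p_1,p_2)=\tfrac13G(p_1)+\tfrac23G(p_2),\qquad W(p_1,p_2)=\tfrac13W(p_1)+\tfrac23W(p_2).$$
As far as $G$ and $W$ can tell, the two-price scheme is a mixture of two one-price schemes. It therefore suffices to show that $G$ and $W$ determine the objective within a factor of two.

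### 3.2 The 50% Approximation

We begin with the count, which applies to every scheme, including those with one price.

**Lemma 3.1.** *For every pricing scheme,*
$$\frac{G}{1+W}\le c\le\frac{2G}{1+W}.$$

*Proof.* Call a step *open* if the server is free when it begins, and *working* if a job runs during it. Let $\pi$ be the long-run expected fraction of open steps. This limit exists because the server's remaining work is a finite Markov chain.

The arrival at a step is independent of whether the step is open. So the server collects gain at rate $c=\pi G$ and accepts work at rate $\pi W$. At any time, at most $a_n$ steps of accepted work remain undone, so $\pi W$ is also the long-run expected fraction of working steps. Every step is open, working, or both, and hence
$$1\le\pi+\pi W\le2.$$
Multiplying by $G/(1+W)$ gives the claim. ∎

Averaging now gives the main theorem of [6].

**Theorem 3.2.** *For any prices $\mathbf p=(p_1,\dots,p_n)$, and for welfare, revenue, or any convex combination of them,*
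$$\max_i c(p_i)\ge\tfrac12\,c(\mathbf p).$$

*Proof.* Let $M=\max_i c(p_i)$, and let $w_i=a_ir_i/S$, so that $\sum_i w_i=1$. By the definitions of $G$ and $W$, and by the lower bound of Lemma 3.1 for each single price,
$$G(\mathbf p)=\sum_i w_i\,G(p_i)\le M\sum_i w_i\big(1+W(p_i)\big)=M\big(1+W(\mathbf p)\big).\tag{1}$$
The upper bound of Lemma 3.1 for $\mathbf p$ now gives $c(\mathbf p)\le2M$. ∎

### 3.3 Tight bounds for given parameters

The calculation in [6] also yields the tight ratio for two given job lengths. The short proof loses none of this information, because the steps that it counts twice are exactly those in which a job is accepted. Keeping track of them gives the tight ratio for any number of lengths, for which [6] has no formula.

Let $R=\sum_i r_i$, and let $S_k=\sum_{i\le k}a_ir_i$ and $R_k=\sum_{i\le k}r_i$.

**Theorem 3.3.** *For fixed lengths and arrival probabilities, the constant $1/2$ in Theorem 3.2 can be replaced by*
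$$\rho=\min_{0\le k\le n}\frac{1+S_k-R_k}{1+S_k-RS_k/S}.$$
*For each $\lambda$, no larger constant holds for all value distributions and schemes, even if the single price may be chosen freely.*

To prove the bound, we repeat (1) with the exact count. For tightness, we use a two-point value distribution, as [6] does for two lengths. The details are in Appendix A.

For $n=2$ and $a_1=1$, the ratio is $1/(1+r_1-r_1R/S)$. Letting $a_2\to\infty$ and then $r_1\to1$ recovers the result of [6] that the constant $1/2$ cannot be improved in general.

### 3.4 Extension

Kash et al. asked whether welfare and revenue can be approximated at the same time, and noted that a coin flip between the two objectives gives $1/4$ of each in expectation. When both are measured against the same scheme, our proof gives $1/2$ of each.

**Theorem 3.4.** *For any scheme $\mathbf p$, there is a distribution over $p_1,\dots,p_n$ such that drawing one price and using it forever obtains, in expectation, at least half of the welfare and at least half of the revenue of $\mathbf p$.*

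*Proof.* Draw $p_i$ with probability $\theta_i=w_i(1+W(p_i))/(1+W(\mathbf p))$. These probabilities sum to one and do not depend on $\lambda$. For every $\lambda$, Lemma 3.1 gives
$$\sum_i\theta_i\,c(p_i)\ge\frac{\sum_i w_iG(p_i)}{1+W(\mathbf p)}=\frac{G(\mathbf p)}{1+W(\mathbf p)}\ge\tfrac12\,c(\mathbf p).\qquad∎$$

## 4 A Pool of Servers

In this section, we turn to two further questions from the conclusion of [6]: whether a good approximation holds when a job can go to any free server, and when several jobs can arrive in one step. We answer both in the following model. It differs from the multi-server model analyzed in [6], where each server has its own stream of jobs.

There are $m$ identical servers, and each step contains $d$ arrival slots that are processed in order. Each slot independently holds at most one job, distributed as in Section 2. A job whose value meets its price starts on a free server in the current step, and is lost if no server is free.

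**Theorem 4.1.** *Theorems 3.2 and 3.4 hold in this model for all $m,d\ge1$.*

*Proof.* Let $\pi$ be the long-run expected fraction of slots that begin with some server free. As in Lemma 3.1, this limit exists, gain is collected at rate $c=\pi dG$, and work is accepted at rate $\pi dW$. The average fraction of servers working is therefore $\pi dW/m$.

In each step, either every slot begins with a free server or every server works. Hence
$$1\le\pi+\pi dW/m\le2.$$
So Lemma 3.1 holds with $dG$ and $dW/m$ in place of $G$ and $W$. This rescaling preserves the two equalities in (1), and the proofs of both theorems apply unchanged. ∎

## 5 Conclusion

In this paper, we derived the 50% guarantee for a single price from a count and an average. The proof also explains the constant. Length-dependent prices cannot improve $G/(1+W)$, and the objective exceeds that quantity only because a step can be both open and working. We end with two questions.

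- What is the tight ratio for a pool of servers, as a function of $m$, $d$, and the distribution of job lengths?
- Theorem 3.4 compares with one scheme. What fraction can a random single price guarantee when welfare and revenue are each measured against their own optimal scheme?

## A Proof of Theorem 3.3

Write $q_i=q(p_i)$. A step is both open and working exactly when a job is accepted in it, so $\pi+\pi W=1+\pi\sum_i r_iq_i$. Since $c=\pi G$, we recover the exact formulas of [6]:
$$c(\mathbf p)=\frac{G(\mathbf p)}{1+\sum_i(a_i-1)r_iq_i},\qquad c(p)=\frac{Sg(p)}{1+(S-R)q(p)}.\tag{2}$$

We first prove the bound. As in (1), we have $G(\mathbf p)\le M\sum_i w_i(1+(S-R)q_i)$. Hence $M\ge h(q_1,\dots,q_n)\,c(\mathbf p)$, where
$$h(q_1,\dots,q_n)=\frac{1+\sum_i(a_i-1)r_iq_i}{1+(1-R/S)\sum_i a_ir_iq_i}.$$
Up to a change of variables, this is the function reached in [6, Appendix B].

Let $h^*$ be the minimum of $h$ on $[0,1]^n$. The numerator of $h$ minus $h^*$ times its denominator is an affine function with minimum zero on the cube. Its coefficient of $q_i$ is
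$$a_ir_i\big(1-1/a_i-h^*(1-R/S)\big).$$
The factor in parentheses is nondecreasing in $i$. So the minimum is attained at a point with $q_i=1$ for $i\le k$ and $q_i=0$ for $i>k$, for some $0\le k\le n$, and $h=h^*$ there. The values of $h$ at these $n+1$ points are the terms defining $\rho$. Thus $h^*=\rho$.

We next prove tightness. Fix a $k$ attaining $\rho$, and let $L=1+S-R-\lambda\ge0$. For small $\varepsilon>0$, let $v=1/\varepsilon$ with probability $\varepsilon$ and $v=L$ otherwise. Then
$$g(L)=1+S-R-\lambda\varepsilon L,\qquad g(1/\varepsilon)=1.$$
A price $p\le L$ has $q(p)=1$ and $g(p)\le1+S-R$, while a price $p>L$ has $g(p)\le1$. By (2), every single price therefore has $c(p)\le S$.

Now charge $L$ for the first $k$ lengths and $1/\varepsilon$ for the rest. By (2), as $\varepsilon\to0$,
$$c(\mathbf p)\to\frac{S_k(1+S-R)+(S-S_k)}{1+S_k-R_k}=\frac S\rho.$$
Hence no constant larger than $\rho$ is possible. ∎
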